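\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\hbox{-}}
\newcommand{\eps}{\varepsilon}
\newcounter{stmt}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{stmt}\noindent(\thestmt) \emph{#1}\par\medskip}

\title[$P_5$-free graphs are polynomially $\eta$-bounded]{$P_5$-free graphs are polynomially $\eta$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\eta(G)$ be the least number of vertices needed to meet all maximum stable sets of a graph $G$. Hajebi, Li and Spirkl bounded $\eta(G)$ by a super-exponential function of the clique number $\omega(G)$ when $G$ has no induced five-vertex path, and conjectured that a polynomial suffices. We prove their conjecture.

We give a self-contained proof that every such graph with $n$ vertices and stability number $\alpha$ satisfies $\eta(G)\leq\omega(G)^{5400}(n/\alpha)^2$. A theorem of Nguyen bounds $n/\alpha$ by a polynomial in $\omega(G)$, and the conjecture follows.
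\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Graphs in this paper are finite, simple and non-null. We write $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the stability number, clique number and chromatic number of $G$. A \emph{hitting set} for $G$ is a set of vertices meeting every stable set of size $\alpha(G)$, and $\eta(G)$ is the least size of a hitting set. A graph is \emph{$P_t$-free} if it has no induced path on $t$ vertices.

Interest in $\eta$ goes back to a conjecture of Bollob\'as, Erd\H{o}s and Tuza, that $\eta(G)=o(|V(G)|)$ whenever $\alpha(G)$ is linear in $|V(G)|$; see \cite{Alon}. Hajebi, Li and Spirkl \cite{HLS} proposed to compare $\eta$ with $\omega$ instead. They call a class of graphs \emph{$\eta$-bounded} if $\eta$ is at most some function of $\omega$ throughout the class, and \emph{polynomially $\eta$-bounded} if a polynomial will do. Their main theorem is the following.

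\begin{theorem}[Hajebi, Li and Spirkl \cite{HLS}]\label{old}
There is a function $f$ such that $\eta(G)\leq f(\omega(G))$ for all $P_5$-free graphs $G$.
\end{theorem}

The recursion in their proof gives $f(\omega)=\omega^{O(\omega^3)}$. They asked for a singly exponential bound, and conjectured a polynomial one \cite[Conjecture 1.17]{HLS}. We know of no earlier improvement on their bound.

Several neighbouring problems have since been solved. Ai, Liu, Xu and Zhou \cite{ALXZ} proved polynomial $\eta$-boundedness for graphs with no induced matching of a given size. Nguyen, Scott and Seymour \cite{NSS} proved the Erd\H{o}s--Hajnal conjecture for $P_5$. Building on this, Nguyen obtained the result below, and later showed that even $\chi$ is polynomial in $\omega$ for $P_5$-free graphs \cite{Nchi}. Put
\[\rho(G)=|V(G)|/\alpha(G).\]

\begin{theorem}[Nguyen \cite{Nfrac}]\label{nguyen}
There exists $c\in\mathbb N$ such that $\rho(G)\leq\omega(G)^c$ for all $P_5$-free graphs $G$.
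\end{theorem}

\subsection{From fractional to integral hitting sets}
Giving each vertex the weight $1/\alpha(G)$ produces a fractional hitting set of total weight $\rho(G)$. The proof in \cite{ALXZ} rounds it with the $\eps$-net theorem, using that the maximum stable sets have small VC-dimension in the graphs considered there. In $P_5$-free graphs this dimension is unbounded, even for $\omega=2$, as a disjoint union of edges shows. Nevertheless, rounding costs only a polynomial factor.

\begin{theorem}\label{main}
Every $P_5$-free graph $G$ satisfies $\eta(G)\leq\omega(G)^{5400}\rho(G)^2$.
\end{theorem}

The proof uses no outside results, and we have not tried to optimize the exponent. Together with Theorem~\ref{nguyen}, it gives the conjecture of Hajebi, Li and Spirkl, with $d=5400+2c$.

\begin{theorem}\label{poly}
There exists $d\in\mathbb N$ such that $\eta(G)\leq\omega(G)^d$ for all $P_5$-free graphs $G$.
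\end{theorem}

Conversely, Theorem~\ref{poly} implies Theorem~\ref{nguyen}, by \cite[Lemma 1.4]{HLS}. Our method does not decide whether $P_t$-free graphs are $\eta$-bounded for $t\geq6$.

The proof of Theorem~\ref{main} has two parts. We look for pairwise anticomplete sets of small clique number, each of which is either avoided or used optimally by every maximum stable set, and whose neighbourhoods are nested in a suitable sense. We call such a collection a ``chain''. First we show that, by hitting the maximum stable sets of a few members of a chain, we hit all maximum stable sets of $G$ that meet a large part of the chain. That part can then be deleted, and the resulting drop in $\rho$ pays for the vertices used. Second, we show that a large chain exists.

Some of the tools have precedents. Our anchored sets are close to the cradles of \cite{HLS}, and Lemmas~\ref{link}(b) and \ref{cells}(a) adapt observations made there. Trading the number of pairwise complete sets against their size comes from the blockade method of \cite{NSS}. Splitting a $P_5$-free graph along minimal cutsets between large anticomplete sets is an idea of Nguyen \cite{Npairs,Nchi}, and blowing up vertices is used in \cite{Nfrac}.

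Section~\ref{sec:not} fixes notation. The first part of the proof is in Section~\ref{sec:chains}. Section~\ref{sec:anch} prepares the second part, and Section~\ref{sec:proof} carries it out and proves Theorem~\ref{main}.

\section{Notation and terminology}\label{sec:not}

Let $G$ be a graph. We identify a set $X\subseteq V(G)$ with the subgraph it induces, and so write $\alpha(X)$, $\omega(X)$, $\eta(X)$ and $\rho(X)$. Connected sets are non-empty. The set of vertices outside $X$ with a neighbour in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. Neighbourhoods are always taken in $G$, and ``maximum stable set'' refers to $G$ unless we say otherwise.

Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A vertex $v\notin X$ is \emph{mixed} on $X$ if it has both a neighbour and a non-neighbour in $X$. If $X$ is also connected, then there is an induced path $v\dd x\dd x'$ with $x,x'\in X$.

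\begin{lemma}\label{hall}
Let $S$ be a maximum stable set and let $X\subseteq V(G)$. If $S\cap X=\emptyset$, then $|S\cap N(X)|\geq\alpha(X)$. If $S\cap N(X)=\emptyset$, then $|S\cap X|=\alpha(X)$.
\end{lemma}
\begin{proof}
We may replace $S\cap N[X]$ by any stable subset of $X$, so $|S\cap N[X]|\geq\alpha(X)$.
\end{proof}

Part (a) of the next lemma is folklore.

\begin{lemma}\label{link}
Let $G$ be $P_5$-free and let $D,D'$ be anticomplete connected sets.
\begin{enumerate}[\rm(a)]
\item No vertex is mixed on both $D$ and $D'$.
\item Let $z\in N(D)$ and $z'\in N(D')$ be distinct, non-adjacent, and joined by an induced path $L$ whose interior is anticomplete to $D\cup D'$. Then $z\in N(D')$ or $z'\in N(D)$. Moreover, $z$ is complete to $D$ or $z'$ is complete to $D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex mixed on both sets would be the middle vertex of an induced $P_5$. This proves (a). If the first assertion of (b) fails, then $L$ extends into $D$ at one end and into $D'$ at the other, giving an induced path on at least five vertices.

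Now suppose that $z$ is mixed on $D$ and $z'$ is mixed on $D'$. If $z'$ is anticomplete to $D$, then $L$ extends by two vertices of $D$, a contradiction. So by (a), $z'$ is complete to $D$, and likewise $z$ is complete to $D'$. Take $x\in D\setminus N(z)$ and $x'\in D'\setminus N(z')$. Then $x'\dd z\dd L\dd z'\dd x$ is an induced path on at least five vertices, a contradiction.
\end{proof}

\begin{lemma}\label{nested}
Let $G$ be $P_5$-free, let $D$ be connected, and let $z$ be mixed on $D$. Then $N(z)\setminus N[D]$ is a union of components of $G\setminus N[D]$. If $z'$ is also mixed on $D$ and is not adjacent to $z$, then one of $N(z)\setminus N[D]$ and $N(z')\setminus N[D]$ contains the other.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{link}(a). If the second fails, then there are distinct components $C,C'$ of $G\setminus N[D]$ with $z\in N(C)\setminus N(C')$ and $z'\in N(C')\setminus N(C)$. As $z$ and $z'$ are joined through $D$, this contradicts Lemma~\ref{link}(b).
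\end{proof}

For non-empty $Q\subseteq V(G)$, let $r(Q)$ be the largest integer $r$ such that $Q$ includes $r$ pairwise complete stable sets, each of size at least $r^{-56}\alpha(Q)$. Thus $1\leq r(Q)\leq\omega(Q)$. The maximality of $r(Q)$ gives:

\begin{lemma}\label{rbound}
Let $0<x\leq1$. A collection of pairwise complete stable subsets of $Q$, each of size at least $x\alpha(Q)$, has at most $\max\{r(Q),x^{-1/56}\}\leq r(Q)x^{-1/2}$ members.
\end{lemma}

\section{Chains in $P_5$-free graphs}\label{sec:chains}

The goal of this section is Theorem~\ref{net}. A maximum stable set $S$ \emph{spoils} a connected set $D$ if it meets both $D$ and $N(D)$. In that case every vertex of $S\cap N(D)$ is mixed on $D$. A connected set is \emph{sealed} if no maximum stable set spoils it.

A \emph{chain} in $G$ is a collection $\Omega$ of pairwise anticomplete sealed sets such that the following hold for all maximum stable sets $S,S'$.
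\begin{enumerate}[(C1)]
\item The sets $S\cap N(D)$, for $D\in\Omega$, are linearly ordered by inclusion.
\item If $D,D'\in\Omega$ and $S\cap N(D')=S'\cap N(D)=\emptyset$, then $S\cap N(D)$ is complete to $S'\cap N(D')$.
\end{enumerate}
A subcollection of a chain is a chain, and a single sealed set forms a chain.

Until the end of the proof of Theorem~\ref{net}, fix a chain $\Omega$ in $G$ and write $\sigma=r(G)$. The \emph{weight} of $\Pi\subseteq\Omega$ is
\[\mu(\Pi)=\sum_{D\in\Pi}\alpha(D)/\alpha(G).\]
It is at most $1$. For a maximum stable set $S$ and $x>0$, let
\[A(S)=\{D\in\Omega:S\cap N(D)=\emptyset\},\qquad A_x(S)=\{D\in\Omega:|S\cap N(D)|<x\alpha(G)\}.\]
If $D\in A(S)$, then $S$ includes a maximum stable set of $G[D]$, by Lemma~\ref{hall}. If $D\in\Omega\setminus A(S)$, then $S\cap D=\emptyset$, and we say that $S$ \emph{kills} $D$.

\begin{lemma}\label{cross}
Let $0<x\leq1$.
\begin{enumerate}[\rm(a)]
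\item Every maximum stable set $S$ satisfies $\mu(A_x(S)\setminus A(S))<x$.
\item If $S_1,\dots,S_m$ are maximum stable sets with $A(S_j)\not\subseteq A_x(S_i)$ for all $i\neq j$, then $m\leq\sigma x^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the union of the members of $A_x(S)\setminus A(S)$. Then $S\cap X=\emptyset$, and $|S\cap N(X)|<x\alpha(G)$ by (C1). So (a) follows from Lemma~\ref{hall}.

For (b), assume $m\geq2$. Let $W_i$ be the smallest of the sets $S_i\cap N(D)$ with $D\in\Omega\setminus A_x(S_i)$, so that $|W_i|\geq x\alpha(G)$. Given $i\neq j$, choose $D\in A(S_j)\setminus A_x(S_i)$ and $D'\in A(S_i)\setminus A_x(S_j)$. Then $W_i\subseteq S_i\cap N(D)$ and $W_j\subseteq S_j\cap N(D')$, so $W_i$ is complete to $W_j$ by (C2). Now apply Lemma~\ref{rbound}.
\end{proof}

We find sets to which Lemma~\ref{cross}(b) applies by a standard greedy argument.

\begin{lemma}\label{greedy}
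Let $\Pi\subseteq\Omega$ and $y>0$. For each $D\in\Pi$, let $F(D)\subseteq\Pi$ contain $D$ and have weight at most $y$. Then there exists $J\subseteq\Pi$ with $|J|\geq\mu(\Pi)/(2y)$ such that $D'\notin F(D)$ for all distinct $D,D'\in J$.
\end{lemma}
\begin{proof}
Assume $\Pi\neq\emptyset$, and let $F^-(D)=\{D'\in\Pi:D\in F(D')\}$. Since
\[\sum_{D\in\Pi}\mu(\{D\})\mu(F^-(D))=\sum_{D'\in\Pi}\mu(\{D'\})\mu(F(D'))\leq y\mu(\Pi),\]
some $D$ has $\mu(F^-(D))\leq y$. Put $D$ in $J$, delete $F(D)\cup F^-(D)$, and repeat. Each step deletes weight at most $2y$.
\end{proof}

\begin{lemma}\label{near}
Let $\Pi\subseteq\Omega$ and $0<y\leq1$. Suppose that each member of $\Pi$ is killed by some maximum stable set $S$ with $\mu(\Pi\setminus A(S))\leq y$. Then $\mu(\Pi)\leq28\sigma\sqrt y$.
\end{lemma}
\begin{proof}
Start with $\Pi'=\Pi$. As long as some maximum stable set $S$ satisfies $\mu(\Pi\setminus A(S))\leq y$ and $\mu(\Pi'\setminus A(S))>y/2$, remove from $\Pi'$ all members killed by $S$, and put $S_D=S$ for each removed $D$. At the end, $\Pi'$ satisfies the hypothesis with $y/2$ in place of $y$.

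\sta{\label{halve} We have $\mu(\Pi\setminus\Pi')\leq8\sigma\sqrt y$.}

Let $\Pi^*$ consist of the removed members $D$ with $D\notin A_{y/4}(S_D)$. Each step removes weight more than $y/2$, and by Lemma~\ref{cross}(a), less than $y/4$ of this lies outside $\Pi^*$. Hence $\mu(\Pi\setminus\Pi')\leq2\mu(\Pi^*)$. Apply Lemma~\ref{greedy} to $\Pi^*$ with $F(D)=\Pi^*\setminus A(S_D)$, obtaining $J$. For distinct $D,D'\in J$ we have $D\in A(S_{D'})\setminus A_{y/4}(S_D)$. So $|J|\leq2\sigma/\sqrt y$ by Lemma~\ref{cross}(b), and $\mu(\Pi^*)\leq2y|J|\leq4\sigma\sqrt y$. This proves \eqref{halve}.

\medskip
Repeat the argument with $y/2,y/4,\dots$. Once the parameter is below $1/\alpha(G)$, the remaining collection is empty. Thus $\mu(\Pi)\leq8\sigma\sqrt y\sum_{i\geq0}2^{-i/2}\leq28\sigma\sqrt y$.
\end{proof}

\begin{theorem}\label{net}
For $0<\zeta\leq1$, there exist $\mathcal R,\Pi\subseteq\Omega$ with $|\mathcal R|\leq(7\sigma/\zeta)^{10}$ and $\mu(\Pi)\leq\zeta$ such that every maximum stable set $S$ satisfies $A(S)\cap\mathcal R\neq\emptyset$ or $A(S)\subseteq\Pi$.
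\end{theorem}
\begin{proof}
Let $y=(\zeta/(4\sigma))^2$ and $x=(y/(40\sigma))^2$. Let $\Pi$ be the union of all $A(S)$ of weight at most $y$.

\sta{\label{smallunion} We have $\mu(\Pi)\leq\zeta$.}

For $D\in\Pi$, choose $S_D$ with $D\in A(S_D)$ and $\mu(A(S_D))\leq y$. The collection $F(D)=\Pi\cap A_y(S_D)$ has weight at most $2y$, by Lemma~\ref{cross}(a). Lemma~\ref{greedy} gives $J$ with $|J|\geq\mu(\Pi)/(4y)$ such that $D'\in A(S_{D'})\setminus A_y(S_D)$ for all distinct $D,D'\in J$. By Lemma~\ref{cross}(b), $\mu(\Pi)\leq4\sigma\sqrt y=\zeta$. This proves \eqref{smallunion}.

\medskip
We build $\mathcal R=\{D_1,D_2,\dots\}$ greedily. Suppose that some maximum stable set $S_i$ has $\mu(A(S_i))>y$ and kills $D_1,\dots,D_{i-1}$. Since $y\geq28\sigma\sqrt{2x}$, Lemma~\ref{near} gives $D_i\in A(S_i)$ that is not killed by any maximum stable set $S$ with $\mu(A(S_i)\setminus A(S))\leq2x$. Continue until there is no such $S_i$. It remains to bound $|\mathcal R|$.

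For $i<j$, the set $S_j$ kills $D_i$, so $\mu(A(S_i)\setminus A(S_j))>2x$. Group the indices $i$ by the value of $\lfloor\mu(A(S_i))/x\rfloor$. This value is positive, so there are at most $1/x$ groups. For distinct $i,j$ in one group, in either order, we have $\mu(A(S_j)\setminus A(S_i))>x$, and so $A(S_j)\not\subseteq A_x(S_i)$ by Lemma~\ref{cross}(a). By Lemma~\ref{cross}(b), each group has at most $\sigma x^{-1/2}$ members. Therefore
\[|\mathcal R|\leq\sigma x^{-3/2}=640^3\sigma^{10}\zeta^{-6}\leq(7\sigma/\zeta)^{10}.\]
This completes the proof of Theorem~\ref{net}.
\end{proof}

Lemma~\ref{near} has one more consequence, which will start our search for a chain.

\begin{lemma}\label{start}
Let $G$ be a connected $P_5$-free graph with at least one edge, in which every vertex belongs to a maximum stable set. Then $r(G)\geq2$.
\end{lemma}
\begin{proof}
Suppose that $r(G)=1$. Write $\alpha=\alpha(G)$ and $x=2^{-56}$. No two stable sets of size at least $x\alpha$ are complete, and in particular $x\alpha>1$. Fix a maximum stable set $I$.

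\sta{\label{lowdeg} Every vertex $z$ has fewer than $2x\alpha$ neighbours in $I$.}

Let $a_1,\dots,a_m$ be these neighbours, where $m\geq1$, and let $S$ be a maximum stable set containing $z$. The sets $S\cap N(a_i)$ are nested, since otherwise there is an induced path $w\dd a_i\dd z\dd a_j\dd w'$ with $w,w'\in S$. Number them in increasing order. Lemma~\ref{hall}, applied to $\{a_1,\dots,a_i\}$, gives $|S\cap N(a_i)|\geq i$. For $i=\lceil m/2\rceil$, the stable sets $S\cap N(a_i)$ and $\{a_i,\dots,a_m\}$ are complete and have size at least $m/2$. This proves \eqref{lowdeg}.

\medskip
Let $B$ initially consist of one vertex of $I$. While $|B\cap I|<2x\alpha$, add to $B$ a vertex of $N(B)$ together with its neighbours in $I$. We end with a connected set $B$ such that $N(B)\cap I=\emptyset$ and $2x\alpha\leq|B\cap I|<4x\alpha$.

Let $\Omega$ be the collection of components of $G\setminus N[B]$. By \eqref{lowdeg}, every vertex of $N(B)$ is mixed on $B$, and so it is complete or anticomplete to each member of $\Omega$. Hence these members are sealed. Any two vertices of $N(B)$ are joined through $B$, so $\Omega$ is a chain by Lemma~\ref{link}(b). By Lemma~\ref{hall}, $\alpha(D)=|D\cap I|$ for $D\in\Omega$, and so $\mu(\Omega)>1-4x$.

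By (C1), the members killed by a given maximum stable set are all complete to a single vertex, so they have weight less than $2x$ by \eqref{lowdeg}. Every $D\in\Omega$ is killed by some maximum stable set, because $N(D)\neq\emptyset$. Now Lemma~\ref{near} gives $1-4x\leq28\sqrt{2x}$, a contradiction.
\end{proof}

\section{Anchored sets}\label{sec:anch}

Throughout this section $G$ is $P_5$-free. We shall reach a chain through a decreasing sequence of connected sets, keeping track of how far each one is from being sealed.

For a connected set $D$, let $t(D)$ be the largest $m$ for which there are maximum stable sets $S_1,\dots,S_m$, each spoiling $D$, such that the sets $S_i\cap N(D)$ are pairwise complete. Thus $D$ is sealed if and only if $t(D)=0$. If $D\subseteq Q$, we say that a maximum stable set spoils $D$ \emph{from outside $Q$} if it meets both $D$ and $N(D)\setminus Q$.

For $\eps\geq1$, a connected set $D\subseteq Q$ is \emph{$\eps$-anchored in $Q$} if every vertex of $Q$ that is mixed on $D$ has at least $\eps$ pairwise non-adjacent neighbours in $Q\setminus N[D]$. We call $D$ \emph{anchored} if it is $1$-anchored in $V(G)$.

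This notion is transitive: if $D$ is $\eps$-anchored in $P$ and $P$ is $\eps$-anchored in $Q$, then $D$ is $\eps$-anchored in $Q$. In particular, a set that is $\eps$-anchored in an anchored set is anchored. Also, Lemma~\ref{nested} gives:

\sta{\label{common} If $Q$ is anchored, then any two non-adjacent vertices mixed on $Q$ have a common neighbour outside $N[Q]$.}

A \emph{cell} of an anchored set $Q$ is a component $E$ of $Q\setminus N(z)$, for some $z\in N(Q)$, such that some maximum stable set contains $z$ and meets $E$. Such a stable set is a \emph{witness} for $E$.

\begin{lemma}\label{cells}
Let $Q$ be anchored.
\begin{enumerate}[\rm(a)]
\item Let $z$ be mixed on $Q$ and let $E$ be a component of $Q\setminus N(z)$. Then every vertex mixed on $E$ lies outside $Q$ and is adjacent to $z$.
\item If $S$ spoils a connected set $D\subseteq Q$ from outside $Q$, then every vertex of $S\cap N(Q)$ is mixed on $D$.
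\item Among any pairwise anticomplete connected subsets of $Q$, at most $t(Q)$ are spoiled from outside $Q$.
\item Every vertex belongs to at most $t(Q)$ cells of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w\dd e\dd e'$ be an induced path with $w\notin E$ and $e,e'\in E$. If $w\in Q$, then $w$ is adjacent to $z$, and $c\dd z\dd w\dd e\dd e'$ is induced for any $c\in N(z)\setminus N[Q]$. So $w\notin Q$. If $w$ is not adjacent to $z$, then $z\dd c\dd w\dd e\dd e'$ is induced, where $c$ is given by \eqref{common}.

(b) Every $z\in S\cap N(Q)$ has a non-neighbour in $D$. If $z$ is anticomplete to $D$, then $D$ lies in a component $E$ of $Q\setminus N(z)$. A vertex of $(S\cap N(D))\setminus Q$ is then mixed on $E$ and non-adjacent to $z$, contrary to (a).

(c) Let $D,D'\subseteq Q$ be anticomplete and connected, and spoiled from outside $Q$ by $S$ and $S'$ respectively. Let $z\in S\cap N(Q)$ and $z'\in S'\cap N(Q)$. By (b), $z$ is mixed on $D$ and $z'$ is mixed on $D'$. So they are distinct by Lemma~\ref{link}(a), and adjacent by \eqref{common} and Lemma~\ref{link}(b). Thus $S\cap N(Q)$ is complete to $S'\cap N(Q)$, and (c) follows.

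(d) Let $E$ be a cell, defined by $z$ and with witness $S$. We claim that $E$ is a component of $Q\setminus N(w)$ for every $w\in S\cap N(Q)$. By (a), $w$ is not mixed on $E$. As $S$ meets $E$, it follows that $E$ lies in a component $E^+$ of $Q\setminus N(w)$. In the same way $z$ is anticomplete to $E^+$, so $E^+=E$.

Now let $E,E'$ be distinct cells containing a vertex $v$, with witnesses $S,S'$. We may assume that $E'\not\subseteq E$. By the claim, each $w\in S\cap N(Q)$ is non-adjacent to $v$ and has a neighbour in $E'$, so it is mixed on $E'$. By (a) and the claim for $E'$, it is complete to $S'\cap N(Q)$. Since witnesses spoil $Q$, this proves (d).
\end{proof}

\begin{lemma}\label{tbound}
Let $Q$ be anchored and let $D$ be $\eps$-anchored in $Q$. Let $b\geq1$, and suppose that every collection of pairwise complete stable subsets of $Q$ of size at least $\eps$ has at most $b$ members.
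\begin{enumerate}[\rm(a)]
\item If $S$ spoils $D$, but not from outside $Q$, then $|S\cap N(D)|\geq\eps$.
\item We have $t(D)\leq t(Q)+b$.
\item If $D$ is not spoiled from outside $Q$, then $t(D)+1\leq b^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $S\cap N(D)\subseteq Q$. Choose $z\in S\cap N(D)$ with $C=N(z)\setminus N[D]$ minimal. By Lemma~\ref{nested}, $C$ is complete to $S\cap N(D)$ and $N(C)\subseteq N(D)$. Also $S\cap C=\emptyset$ and $\alpha(C\cap Q)\geq\eps$. So (a) follows from Lemma~\ref{hall}. Observe that in this situation $b\geq2$, as $S\cap N(D)$ is complete to $C\cap Q$.

Let $S_1,\dots,S_{t(D)}$ be as in the definition of $t(D)$. Those that spoil $D$ from outside $Q$ also spoil $Q$, and they satisfy $S_i\cap N(Q)\subseteq S_i\cap N(D)$ by Lemma~\ref{cells}(b). So there are at most $t(Q)$ of them. By (a), there are at most $b$ others. This proves (b). In (c), either $t(D)=0$, or $t(D)\leq b$ and $b\geq2$.
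\end{proof}

The next lemma splits a connected set around a given stable set.

\begin{lemma}\label{split}
Let $Q$ be connected, let $Y\subseteq Q$ be stable, let $M\geq2$ be an integer, and let $1\leq\eps\leq|Y|$. Call a connected subset of $Q$ \emph{big} if it contains at least $\eps$ vertices of $Y$, and \emph{small} otherwise. Then one of the following holds.
\begin{enumerate}[\rm(A)]
\item There are $M$ pairwise anticomplete big sets, each $\eps$-anchored in $Q$.
\item There are a set $P$, $\eps$-anchored in $Q$, and a set $Z\subseteq P$, such that the components of $P\setminus Z$ have these properties.
\begin{enumerate}[\rm(B1)]
\item The small components together contain at least $|Y|/(2M)-3\eps$ vertices of $Y$.
\item For every $z\in Z$ and every small component $D$, the components other than $D$ in which $z$ has a neighbour together contain at least $\eps$ vertices of $Y$.
\item For all distinct non-adjacent $z,z'\in Z$ and all small components $D,D'$, some component other than $D,D'$ contains a neighbour of $z$ and a neighbour of $z'$.
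\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that there are $M$ pairwise anticomplete big sets, and choose them with maximal union. A vertex of $Q$ mixed on one of them has a neighbour in another, by maximality, and is complete to that one by Lemma~\ref{link}(a). So (A) holds.

Assume now that there are no such $M$ sets. For a big set $P$, let $m(P)$ be the largest number of pairwise anticomplete big subsets of $P$. Put $\gamma=|Y|/(2M)$. Choose a big set $P$, minimal under inclusion, that is $\eps$-anchored in $Q$ and satisfies
\[|P\cap Y|\geq(2m(P)-1)\gamma.\]
This is possible because $Q$ has these properties.

Suppose first that $m(P)\geq2$. Take anticomplete big sets $B,B'\subseteq P$ and a minimal set $Z\subseteq P\setminus(B\cup B')$ such that $B,B'$ lie in different components $C,C'$ of $P\setminus Z$. Every vertex of $Z$ has neighbours in both $C$ and $C'$, which gives (B2) and (B3). It is also complete to one of $C,C'$, so $Z\cap Y=\emptyset$.

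If a vertex of $Z$ is mixed on a component $D$ of $P\setminus Z$, then it is complete to a member of $\{C,C'\}\setminus\{D\}$. Hence every component is $\eps$-anchored in $P$, and so in $Q$. By the minimality of $P$, each big component $D$ has $|D\cap Y|<(2m(D)-1)\gamma$. There are at least two big components, and their values $m(D)$ sum to at most $m(P)$. So together they contain at most $(2m(P)-2)\gamma$ vertices of $Y$, and (B1) follows.

Suppose next that $m(P)=1$. Choose $Z\subseteq P\setminus Y$ minimal such that every component of $P\setminus Z$ has fewer than $3\eps$ vertices of $Y$; the set $P\setminus Y$ is a candidate. At most one component is big, which gives (B1). By minimality, the components in which a vertex $z\in Z$ has a neighbour together contain at least $3\eps$ vertices of $Y$. This gives (B2). It also shows that $z$, together with those of these components that differ from $D$ and $D'$, forms a big set. The corresponding set for $z'$ cannot be anticomplete to it, and (B3) follows.
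\end{proof}

Outcome (B) is where chains come from.

\begin{lemma}\label{tochain}
Suppose that $Q$ is anchored and that {\rm(B)} holds in Lemma~\ref{split}. Let $b$ be as in Lemma~\ref{tbound}. Then all but at most $t(Q)+2b$ small components of $P\setminus Z$ are sealed, and the sealed small components can be partitioned into at most $1+(t(Q)+b)|Y|/\eps$ chains.
\end{lemma}
\begin{proof}
The set $P$ is anchored, and $t(P)\leq t(Q)+b$ by Lemma~\ref{tbound}(b). By (B2) and Lemma~\ref{link}(a), every small component is $\eps$-anchored in $P$.

By Lemma~\ref{cells}(c), at most $t(P)$ small components are spoiled from outside $P$. For every other small component $D$ that is not sealed, choose $S_D$ spoiling $D$. Then $S_D\cap N(D)\subseteq Z$, and this set has size at least $\eps$ by Lemma~\ref{tbound}(a), applied within $P$. These sets are pairwise complete, by (B3) and Lemma~\ref{link}. So there are at most $b$ of them, which proves the first assertion.

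By Lemma~\ref{cells}(d), $P$ has at most $t(P)|Y|/\eps$ big cells. For each big cell $E$, let $\Omega_E$ be the collection of sealed small components included in $E$.

\sta{\label{laminar} Any two of the collections $\Omega_E,\Omega_{E'}$ are disjoint or nested.}

Otherwise $E\cap E'\neq\emptyset$, and there are $D\in\Omega_E\setminus\Omega_{E'}$ and $D'\in\Omega_{E'}\setminus\Omega_E$. By Lemma~\ref{cells}(a), no vertex of $P$ is mixed on a cell. Since $E$ is connected, some $w\in E\setminus E'$ has a neighbour in $E'$, and so is complete to $E'$. Hence every vertex of $E'\setminus E$ has a neighbour in $E$, and is complete to $E$. But $D'$ contains such a vertex, and $D'$ is anticomplete to $D\subseteq E$. This proves \eqref{laminar}.

\medskip
Call two sealed small components equivalent if they are included in the same big cells. By \eqref{laminar}, there are at most $1+t(P)|Y|/\eps$ classes. We finish by showing:

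\sta{\label{classes} Every equivalence class is a chain.}

Suppose that (C1) or (C2) fails for two members $D,D'$ of a class. Then there are maximum stable sets $S,S'$ (equal in the case of (C1)) and distinct non-adjacent vertices $z\in S$ and $z'\in S'$ such that
\[z\in N(D)\setminus N(D'),\qquad z'\in N(D')\setminus N(D).\]
In both cases $S'$ meets $D\cup\{z\}$ and $S$ meets $D'\cup\{z'\}$.

If $z,z'\in P$, then $z,z'\in Z$, and (B3) contradicts Lemma~\ref{link}(b). If $z,z'\notin P$, then both are mixed on $P$, and \eqref{common} contradicts Lemma~\ref{link}(b). So by symmetry we may assume that $z\in Z$ and $z'\notin P$.

The connected set $D\cup\{z\}$ lies in a component $E$ of $P\setminus N(z')$, and $E$ is a cell of $P$ with witness $S'$. Let $C\neq D$ be a component of $P\setminus Z$ containing a neighbour of $z$. If $C\not\subseteq E$, then some vertex of $C\setminus E$ has a neighbour in $E$ but none in $D$, contrary to Lemma~\ref{cells}(a). So $E$ includes every such $C$, and is big by (B2). Now $D\subseteq E$ and $D'\not\subseteq E$, although $D$ and $D'$ are equivalent. This proves \eqref{classes}, and completes the proof of Lemma~\ref{tochain}.
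\end{proof}

\section{Finding a chain and proof of Theorem~\ref{main}}\label{sec:proof}

We need the members of our chain to have small clique number. To achieve this we apply Lemma~\ref{split} to several pairwise complete stable sets at once, and then use the following.

\begin{lemma}\label{random}
Let $G$ be $P_5$-free, let $Q\subseteq V(G)$, and let $Y_1,\dots,Y_r\subseteq Q$ be pairwise complete. For each $i$, let $\Omega_i$ be a collection of pairwise anticomplete connected subsets of $Q$, each meeting $Y_i$. Let $D_i$ be a random member of $\Omega_i$ that takes each value with probability at most $1/M$. Then
\[\sum_{i=1}^r\mathbb E\,\omega(D_i)\leq(1+2r^2/M)\,\omega(Q).\]
\end{lemma}
\begin{proof}
We may take the $D_i$ to be independent. Fix a maximum clique $K_i$ of $D_i$ and a vertex $y_i\in D_i\cap Y_i$, both depending only on $D_i$. Say that a vertex \emph{disturbs} a set if it belongs to it or is mixed on it. By Lemma~\ref{link}(a), a vertex disturbs at most one member of each $\Omega_i$.

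Let $j\neq i$, and suppose that $v\in K_i$ is not complete to $D_j$. Then either $v$ disturbs $D_j$, or $v$ is anticomplete to $D_j$. In the second case $y_j$ is adjacent to $y_i$ and not to $v$, so $y_j$ disturbs $D_i$. By independence, the expected number of such vertices $v$ is at most $2\omega(Q)/M$. Delete them from $K_i$, for all pairs $i\neq j$. What remains of $K_1,\dots,K_r$ is a collection of pairwise complete cliques in $Q$, and the bound follows.
\end{proof}

\begin{lemma}\label{step}
Let $G$ be $P_5$-free and let $Q$ be anchored. Put $r=r(Q)$ and $p=r\cdot(t(Q)+1)$. Suppose that $p\geq2$ and $\alpha(Q)\geq r^{56}p^{14}$. Then there is either
\begin{itemize}
\item an anchored set $Q'\subsetneq Q$ with
\[\omega(Q')\leq r^{-1/3}\omega(Q),\qquad\alpha(Q')\geq r^{-56}p^{-14}\alpha(Q),\qquad t(Q')+1\leq r^2p^{1/2};\]
\item or a chain $\Omega$ with $\omega(D)\leq r^{-1/3}\omega(Q)$ for all $D\in\Omega$, and
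\[\sum_{D\in\Omega}\alpha(D)\geq r^{-56}p^{-27}\alpha(Q).\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_r\subseteq Q$ be pairwise complete stable sets of size at least $r^{-56}\alpha(Q)$. Put
\[M=p^6,\qquad\eps_i=p^{-14}|Y_i|\geq1,\qquad b=rp^{1/4}\leq p^2.\]
By Lemma~\ref{rbound}, this $b$ is as required in Lemma~\ref{tbound} for each $\eps_i$. Apply Lemma~\ref{split} to $Q,Y_i,M,\eps_i$ for each $i$.

If (A) holds, let $\Omega_i$ consist of the $M$ sets it provides, and let $D_i\in\Omega_i$ be uniformly random.

If (B) holds, let $\Omega_i$ consist of the sealed small components that meet $Y_i$. By Lemma~\ref{tochain}, at most $t(Q)+2b\leq p^4$ small components are not sealed. So by (B1), the members of $\Omega_i$ together contain at least
\[|Y_i|/(2M)-(3+p^4)\eps_i\geq p^{-8}|Y_i|\]
vertices of $Y_i$. Choose $D_i\in\Omega_i$ with probability proportional to $|D_i\cap Y_i|$. Each value has probability at most $\eps_i/(p^{-8}|Y_i|)=1/M$.

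Call $D\subseteq Q$ \emph{light} if $\omega(D)\leq r^{-1/3}\omega(Q)$.

\sta{\label{light} For some $i$, the set $D_i$ is light with probability at least $1/4$.}

This is trivial if $r=1$, so assume $r\geq2$. Since $M\geq16r^2$, Lemma~\ref{random} gives $i$ with $\mathbb E\,\omega(D_i)\leq9\omega(Q)/(8r)$. By Markov's inequality, $\omega(D_i)\leq3\omega(Q)/(2r)$ with probability at least $1/4$. As $3/(2r)\leq r^{-1/3}$, this proves \eqref{light}.

\medskip
Fix such an $i$. If (A) holds for $i$, then at least $M/4>t(Q)$ members of $\Omega_i$ are light. By Lemma~\ref{cells}(c), one of them, say $Q'$, is not spoiled from outside $Q$. It is an anchored proper subset of $Q$ with $\alpha(Q')\geq\eps_i$, and $t(Q')+1\leq b^2$ by Lemma~\ref{tbound}(c). This is the first outcome.

If (B) holds for $i$, then the light members of $\Omega_i$ together contain at least $p^{-10}|Y_i|$ vertices of $Y_i$. By Lemma~\ref{tochain}, they can be partitioned into at most $1+(t(Q)+b)p^{14}\leq p^{17}$ chains. The members of one of these chains contain at least $p^{-27}|Y_i|$ vertices of $Y_i$. This is the second outcome.
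\end{proof}

\begin{theorem}\label{structure}
Let $G$ be a connected $P_5$-free graph in which every vertex belongs to a maximum stable set. Suppose that $\omega=\omega(G)\geq2$ and $\alpha=\alpha(G)\geq\omega^{490}$. Then there are an integer $k\geq r(G)\geq2$ and a chain $\Omega$ such that $\mu(\Omega)\geq k^{-140}$ and $\omega(D)\leq k^{-1/3}\omega$ for all $D\in\Omega$.
\end{theorem}
\begin{proof}
By Lemma~\ref{start}, $r(G)\geq2$. Consider pairs $(Q,k)$, with $Q$ anchored and $k\in\mathbb N$, such that
\[\omega(Q)\leq k^{-1/3}\omega,\qquad\alpha(Q)\geq(t(Q)+1)^{28}k^{-140}\alpha,\]
and either $(Q,k)=(V(G),1)$ or $k\geq r(G)$. The pair $(V(G),1)$ qualifies. Choose a pair with $Q$ minimal, and put $r=r(Q)$, $u=t(Q)+1$ and $p=ru$. Note that $kr\geq r(G)$.

If $p=1$, then $Q$ is sealed and $k\geq r(G)$, so $\Omega=\{Q\}$ will do. Assume that $p\geq2$. Since $k\leq\omega^3$ and $r\leq\omega$, we have $\alpha(Q)\geq u^{28}\omega^{70}\geq r^{56}p^{14}$. Thus Lemma~\ref{step} applies.

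In its first outcome, $(t(Q')+1)^{28}\leq r^{70}u^{14}$, and so
\[\alpha(Q')\geq r^{-70}u^{14}k^{-140}\alpha\geq(t(Q')+1)^{28}(kr)^{-140}\alpha.\]
Then $(Q',kr)$ qualifies, contrary to the choice of $Q$. So the second outcome holds. The chain it provides has weight at least $r^{-83}uk^{-140}\geq(kr)^{-140}$, and its members have clique number at most $(kr)^{-1/3}\omega$. This proves Theorem~\ref{structure}, with $kr$ in place of $k$.
\end{proof}

We can now prove Theorem~\ref{main}, which we restate.

\begin{theorem}\label{mainagain}
Every $P_5$-free graph $G$ satisfies $\eta(G)\leq\omega(G)^{5400}\rho(G)^2$.
\end{theorem}
\begin{proof}
Write $\omega,\alpha,\rho$ for the parameters of $G$. We use induction on $\omega$ and, for fixed $\omega$, on $|V(G)|$. The case $\omega=1$ is trivial, so let $\omega\geq2$.

Deleting a vertex that lies in no maximum stable set preserves $\eta$ and decreases $\rho$. If $G$ is disconnected, then some component $C$ has $\rho(C)\leq\rho$, and a hitting set for $C$ is one for $G$. So we may assume that $G$ is connected and that every vertex lies in a maximum stable set.

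\sta{\label{progress} There are $X,W\subseteq V(G)$ with $X\neq\emptyset$ and $|W|\leq\omega^{5400}\rho|X|/\alpha$ such that every maximum stable set that meets $X$ also meets $W$.}

The proof of \eqref{progress} will use the inductive hypothesis only for graphs of clique number less than $\omega$. This allows us to assume that $\alpha\geq\omega^{490}$, as follows. Form $G'$ by replacing each vertex with a stable set of $\ell=\omega^{490}$ copies of it. Then $G'$ is connected and $P_5$-free, it has the same $\omega$ and $\rho$, and its maximum stable sets are exactly the blow-ups of those of $G$. Suppose that $X',W'$ satisfy \eqref{progress} for $G'$, and let $X,W$ consist of the vertices of $G$ with a copy in $X',W'$ respectively. Then $|W|\leq|W'|$ and $|X|/\alpha\geq|X'|/(\ell\alpha)$, so $X,W$ satisfy \eqref{progress} for $G$.

Let $k$ and $\Omega$ be given by Theorem~\ref{structure}, and put $\theta=\mu(\Omega)\geq k^{-140}$. Since
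\[\sum_{D\in\Omega}\mu(\{D\})\rho(D)=\sum_{D\in\Omega}|D|/\alpha\leq\rho,\]
the members with $\rho(D)\leq2\rho/\theta$ have weight at least $\theta/2$. For $j\geq0$, let $\lambda_j=2^{1-j}\rho/\theta$, and let $\Omega_j$ consist of the members with $\lambda_j/2<\rho(D)\leq\lambda_j$. As $\sum_{j\geq0}2^{-j/11}<17$, there exists $j$ such that
\[\mu(\Omega_j)\geq2\zeta,\qquad\text{where }\zeta=2^{-j/11}\theta/68.\]
Apply Theorem~\ref{net} to the chain $\Omega_j$ and $\zeta$, obtaining $\mathcal R$ and $\Pi$. Let $X$ be the union of the members of $\Omega_j\setminus\Pi$. Let $W$ be the union, over $D\in\mathcal R$, of a smallest hitting set for $G[D]$.

Suppose that a maximum stable set $S$ meets some $D\in\Omega_j\setminus\Pi$. As $D$ is sealed, $D\in A(S)$, and so $A(S)$ contains some $D'\in\mathcal R$. Then $S$ includes a maximum stable set of $G[D']$, and hence meets $W$.

It remains to compare sizes. We have $|X|/\alpha\geq\zeta\lambda_j/2$. The members of $\mathcal R$ have clique number at most $k^{-1/3}\omega<\omega$, and $r(G)\leq k$. So the inductive hypothesis gives
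\[|W|\leq(7k/\zeta)^{10}k^{-1800}\omega^{5400}\lambda_j^2.\]
Consequently
\[\frac{|W|}{\omega^{5400}\rho|X|/\alpha}\leq2\cdot7^{10}k^{-1790}\zeta^{-11}\frac{\lambda_j}{\rho}=4\cdot7^{10}\cdot68^{11}k^{-1790}\theta^{-12}\leq2^{98}k^{-110}<1.\]
This proves \eqref{progress}.

\medskip
Let $X,W$ be as in \eqref{progress}, and put $\xi=|X|/\alpha\leq\rho$. If every maximum stable set meets $X$, then $\eta(G)\leq|W|\leq\omega^{5400}\rho^2$. Otherwise $\alpha(G\setminus X)=\alpha$, and so $\rho(G\setminus X)=\rho-\xi$. Adding a hitting set for $G\setminus X$ to $W$ gives a hitting set for $G$. By induction,
\[\eta(G)\leq\omega^{5400}\bigl(\rho\xi+(\rho-\xi)^2\bigr)\leq\omega^{5400}\rho^2.\]
This completes the proof of Theorem~\ref{mainagain}.
\end{proof}

\end{document}
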